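\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\numberwithin{equation}{section}

\title{Discrete Li-Yau estimates by additive comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Li-Yau inequality of Dier, Kassmann and Zacher
for the heat equation on graphs. One comparison lemma covers finite graphs as
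well as the local estimates on infinite graphs, without cut-off functions. The
argument needs less from the CD-function than the original one, and on the
integers it yields the optimal boundary term.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a positive solution of the heat equation on a complete
$d$-dimensional manifold of nonnegative Ricci curvature. Li and Yau \cite{LY}
showed that
\[
-\Delta \log u=|\nabla \log u|^2-\partial_t\log u\le \frac{d}{2t},
\]
and they integrated this bound to a sharp Harnack inequality. Dier, Kassmann
and Zacher \cite{DKZ} found a counterpart on graphs, in which $d/(2t)$ gives
way to the solution of an ordinary differential equation adapted to the graph.
The purpose of this note is to simplify the proof of their theorem, both in its
finite and in its local form.

\medskip

We fix an undirected, locally finite graph $G=(V,E)$ with edge weights
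$w_{xy}>0$ and vertex weights $\mu(x)>0$. For $H:\R\to\R$ and $v:V\to\R$ put
\[
\Psi_H(v)(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\,H\big(v(y)-v(x)\big).
\]
The choice $H(z)=z$ gives the Laplacian $\Delta$. We write $L=-\Delta$ and
$\Upsilon(z)=e^z-1-z$. A function $u:[0,\infty)\times V\to(0,\infty)$ is a
\emph{positive solution on} $W\subset V$ if, at every vertex of $W$, it is
continuous for $t\ge0$ and satisfies $\partial_tu=\Delta u$ for $t>0$.

Let $F:[0,\infty)\to[0,\infty)$. The condition CD($F$;0) of \cite{DKZ} asks
that $\Delta\Psi_{\Upsilon'}(v)\ge F(Lv)$ at every positive local maximum of
$Lv$, for every $v$. A \emph{relaxation function} for $F$ is a function
$\varphi:(0,\infty)\to(0,\infty)$ with
\[
\dot\varphi=-F(\varphi),\qquad \varphi(0+)=\infty .
\]

\begin{theorem}\label{thm:main}
Let $F$ be strictly increasing with relaxation function $\varphi$, and let $G$
be a finite graph satisfying CD($F$;0). Then every positive solution $u$ on $V$
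obeys
\begin{equation}\label{eq:LY}
-\Delta\log u=\Psi_\Upsilon(\log u)-\partial_t\log u\le\varphi(t)
\quad\text{in }(0,\infty)\times V .
\end{equation}
\end{theorem}

The corresponding Harnack inequality involves the graph distance $d$, the
smallest edge weight $w_{\min}$ and the largest vertex weight $\mu_{\max}$.

\begin{theorem}\label{thm:harnack-finite}
In the situation of Theorem \ref{thm:main}, let $G$ be connected. For
$0<t_1<t_2$ and $x_1,x_2\in V$,
\[
u(t_1,x_1)\le u(t_2,x_2)\exp\Big(\int_{t_1}^{t_2}\varphi(t)\,dt
+\frac{2\mu_{\max}\,d(x_1,x_2)^2}{w_{\min}(t_2-t_1)}\Big).
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.1 and 1.2]{DKZ}, where $F(a)/a$ is
required to be strictly increasing. Dropping this requirement matters already
for the triangle, see Example \ref{ex:complete}.
\end{remark}

We now describe what becomes simpler. The proof in \cite{DKZ} \emph{divides}
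$q=-\Delta\log u$ by $\varphi$. It extends the quotient to $t=0$, derives an
evolution equation for it, and at a maximum point inverts the function
$F(a)/a$. We \emph{subtract} $\varphi$. At a positive maximum of $q-\varphi$ we
would have
\[
0\le\partial_t(q-\varphi)\le F(\varphi)-F(q)<0,
\]
and this contradiction is the proof. It is still a maximum principle, as one
must expect from a hypothesis that speaks only about maxima.

The gain is largest for the versions of the theorem on infinite graphs,
\cite[Theorems 5.4 and 5.7]{DKZ}. There the quotient is multiplied by a cut-off
function, which leads to three cases on Ricci-flat graphs and five on $\Z$. The
resulting errors have to be carried through the inverse of $F(a)/a$. This takes
convexity and derivative bounds for $F(a)/a$, a superadditivity lemma, and the
asymptotics of a transcendental root
\cite[Proposition 3.4, Lemmas 5.3 and 5.6]{DKZ}. We need none of this. With $s$
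the distance to the boundary of the ball, we subtract one more term, $K/s$ or
$\log(1+1/s)$, and use the same comparison as before.

\medskip

Some comments on earlier work are in order. Li-Yau inequalities on graphs with
a bound $c/t$ are due to Bauer et al.\ \cite{BHLLMY} and M\"unch \cite{Mu}. The
framework used here, including the identities of Section \ref{sec:id}, is that
of \cite{DKZ}. It was extended to long-range jumps in \cite{KWZ}, again with
cut-off functions. Other approaches start from different hypotheses: a bound
for the heat kernel \cite{WZ}, a quadratic curvature inequality at all points
\cite{Zh}, or the Bakry-\'Emery condition, with unspecified constants
\cite{DLZ}.

The devices we use are classical in the continuous setting. Comparison with a
solution of an ODE is the method of Aronson and B\'enilan \cite{AB}, and
\cite[Section 1]{Za} sketches it for the heat equation on $\R^d$. Barriers that
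blow up at the boundary go back to Keller \cite{Ke} and Osserman \cite{Os}, and
they are added to a Harnack quantity in \cite{CCK}. Our contribution is to show
that they can replace the quotient and cut-off arguments of \cite{DKZ}, and to
find the discrete barriers. All proofs below are self-contained.

\medskip

Section \ref{sec:id} records two identities, and Section \ref{sec:cd} recalls
the curvature conditions. Theorem \ref{thm:main} is proved in Section
\ref{sec:finite}, using nothing but these two identities. Section
\ref{sec:local} treats the local estimates and Section \ref{sec:harnack} the
Harnack inequalities.

\section{Basic identities}\label{sec:id}

We include the parameter $\alpha\in[0,1)$ of \cite{DKZ}. Theorem \ref{thm:main}
concerns $\alpha=0$ only. Let $\ell_0(z)=z$ and
$\ell_\alpha(z)=(e^{\alpha z}-1)/\alpha$ for $\alpha>0$, and define
\begin{gather*}
g_\alpha(z)=e^z-1-\ell_\alpha(z),\qquad
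\cL_\alpha(v)=-\Psi_{\ell_\alpha}(v),\\
\cC_\alpha(v)(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\,e^{\alpha(v(y)-v(x))}
\big(\Psi_{\Upsilon'}(v)(y)-\Psi_{\Upsilon'}(v)(x)\big).
\end{gather*}
Thus $g_0=\Upsilon$, $\cL_0=L$ and $\cC_0=\Delta\Psi_{\Upsilon'}$, while
$g_\alpha(z)=\Upsilon(z)-\Upsilon(\alpha z)/\alpha$ for $\alpha>0$.

Let $u$ be a positive solution on $W$ and $v=\log u$. Since
$\Upsilon'(z)=e^z-1$, we have on $W$
\begin{equation}\label{eq:first}
\partial_tv=\frac{\Delta u}{u}=\Psi_{\Upsilon'}(v)
=\Psi_{g_\alpha}(v)-\cL_\alpha(v).
\end{equation}
At a vertex which lies in $W$ together with its neighbors, we differentiate the
sum defining $\cL_\alpha(v)$ and insert $\partial_tv=\Psi_{\Upsilon'}(v)$. This
gives
\begin{equation}\label{eq:second}
\partial_t\cL_\alpha(v)=-\cC_\alpha(v).
\end{equation}

We also note two inequalities for later use, with $z_+=\max\{z,0\}$:
\begin{equation}\label{eq:elem}
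\cL_\alpha(v)\le Lv,\qquad
g_\alpha(z)\ge\tfrac{1-\alpha}2\,z_+^2\quad(z\in\R).
\end{equation}
The first follows from $\ell_\alpha(z)\ge z$. The second holds because
$g_\alpha(0)=0$ and $g_\alpha'(z)=e^z-e^{\alpha z}$ is negative for $z<0$ and at
least $(1-\alpha)z$ for $z\ge0$.

\section{Curvature-dimension conditions}\label{sec:cd}

\subsection{The CD-inequality and the relaxation function}

\begin{definition}[\cite{DKZ}]
The graph satisfies CD$_\alpha$($F$;0) if $\cC_\alpha(v)(x)\ge F(Lv(x))$ for
all $v$ and $x$ such that $\cL_\alpha(v)(x)>0$ and
$\cL_\alpha(v)(x)\ge\cL_\alpha(v)(y)$ for every $y\sim x$. For $\alpha=0$ this
is CD($F$;0).
\end{definition}

Suppose that $F$ is continuous and strictly increasing, and that $1/F$ is
integrable at $\infty$ but not at $0$. Separation of variables shows that $F$
has exactly one relaxation function, the inverse of
$a\mapsto\int_a^\infty dr/F(r)$. This covers the \emph{CD-functions} of
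\cite{DKZ}, that is, continuous $F\ge0$ with $F(0)=0$, with $F(a)/a$ strictly
increasing and with $1/F$ integrable at $\infty$. Indeed, such an $F$ is
strictly increasing and $F(a)\le F(1)a$ on $[0,1]$.

\subsection{Ricci-flat graphs}

This subsection is needed for Theorem \ref{thm:ricci} only. A $D$-regular graph
is \emph{Ricci-flat} \cite{CY} if for every vertex $x$ there are maps
$\eta_1,\dots,\eta_D$, defined at $x$ and at its neighbors, with two
properties. For each such vertex $y$, the list $\eta_1(y),\dots,\eta_D(y)$
consists of the $D$ neighbors of $y$. For each $j$,
\[
\{\eta_j(\eta_i(x)):1\le i\le D\}=\{\eta_i(\eta_j(x)):1\le i\le D\}.
\]

For $\alpha\in(0,1)$, the function used in \cite[Theorem 3.20]{DKZ} with
$\mu\equiv1$ is $F_\alpha(a)=Df(a/D)$, where
\[
f(z)=e^{-(1+\alpha)z}g_\alpha(2z)
=e^{(1-\alpha)z}-\tfrac1\alpha e^{-(1-\alpha)z}
+\tfrac{1-\alpha}\alpha e^{-(1+\alpha)z}\ge0 .
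\]
We have $f(0)=f'(0)=0$, and $f''=(1-\alpha)^2f+4(1-\alpha)e^{-(1+\alpha)z}$ is
positive and tends to $\infty$ as $|z|\to\infty$. Hence $F_\alpha''\ge2\kappa$
on $\R$ for some $\kappa=\kappa(\alpha,D)>0$. So $F_\alpha$ is a CD-function,
and
\begin{equation}\label{eq:convex}
F_\alpha(a+h)\ge F_\alpha(a)+\kappa h^2\qquad(a,h\ge0).
\end{equation}

The next inequality is implicit in the proofs of
\cite[Theorem 3.20 and Corollary 5.1]{DKZ}, from which we take the rearrangement
step. See \cite{Mu} for related computations.

\begin{proposition}\label{prop:ricci}
Let $G$ be $D$-regular and Ricci-flat with $w\equiv1$, $\mu\equiv1$, and let
$\alpha\in(0,1)$. For all $v:V\to\R$ and $x\in V$,
\begin{equation}\label{eq:ricci}
\cC_\alpha(v)(x)+\sum_{y\sim x}e^{v(y)-v(x)}
\big(\cL_\alpha(v)(y)-\cL_\alpha(v)(x)\big)\ge F_\alpha(Lv(x)).
\end{equation}
\end{proposition}

\begin{proof}
Put $y_i=\eta_i(x)$ and $y_{ij}=\eta_j(y_i)$. Row $i$ of the array $(y_{ij})$
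lists the neighbors of $y_i$, and column $j$ lists those of $y_j$. In
particular $x$ occurs once in each row and each column, so $y_{\sigma(j)j}=x$
for a permutation $\sigma$. With $a_i=v(y_i)-v(x)$ and
$b_{ij}=v(y_{ij})-v(y_i)-v(y_j)+v(x)$, summation along rows and along columns
gives
\[
\cC_\alpha(v)(x)=\sum_{i,j}e^{\alpha a_i+a_j}(e^{b_{ij}}-1),\qquad
\cL_\alpha(v)(y_j)-\cL_\alpha(v)(x)=-\sum_ie^{\alpha a_i}\ell_\alpha(b_{ij}).
\]
The left side of \eqref{eq:ricci} is therefore
$\sum_{i,j}e^{\alpha a_i+a_j}g_\alpha(b_{ij})$. All terms are nonnegative, and
those with $i=\sigma(j)$ add up to
\[
\sum_je^{\alpha a_{\sigma(j)}+a_j}g_\alpha(-a_j-a_{\sigma(j)})
=\sum_j\Big(e^{-(1-\alpha)a_j}-\tfrac1\alpha e^{(1-\alpha)a_j}
+\tfrac{1-\alpha}\alpha e^{\alpha a_{\sigma(j)}}e^{a_j}\Big).
\]
This identity holds for any permutation. By the rearrangement inequality, the
sum does not increase when $\sigma$ is replaced by the involution $j\mapsto j'$
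that pairs the $k$-th smallest of the $a_j$ with the $k$-th largest. Let
$z_j=-(a_j+a_{j'})/2$. Averaging the terms $j$ and $j'$, and using the
convexity of $\exp$ and then of $f$, we get
\[
\sum_je^{\alpha a_{j'}+a_j}g_\alpha(2z_j)\ge\sum_jf(z_j)
\ge Df\Big(\frac1D\sum_jz_j\Big)=F_\alpha(Lv(x)).\qedhere
\]
\end{proof}

\section{The Li-Yau inequality on finite graphs}\label{sec:finite}

\begin{lemma}\label{lem:comp}
Let $F$ be strictly increasing with relaxation function $\varphi$. Let $\Omega$
be a finite set, and let $q:[0,\infty)\times\Omega\to\R$ be continuous in
$t\ge0$ and differentiable in $t>0$. Suppose that
\[
\partial_tq(t,x)\le-F(q(t,x))\quad\text{whenever $t>0$ and }
q(t,x)=\max_\Omega q(t,\cdot)>0 .
\]
Then $q\le\varphi$ in $(0,\infty)\times\Omega$.
\end{lemma}

\begin{proof}
Suppose $q-\varphi$ is positive somewhere in $(0,T]\times\Omega$. As it tends to
$-\infty$ for $t\to0$, it attains its maximum over this set at some point
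$(t,x)$. There $q(t,x)=\max_\Omega q(t,\cdot)>\varphi(t)>0$, and so
\[
0\le\partial_t(q-\varphi)(t,x)\le F(\varphi(t))-F(q(t,x))<0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:second} and CD($F$;0), the lemma applies to $q=L\log u$ on
$\Omega=V$. The equality in \eqref{eq:LY} is \eqref{eq:first}.
\end{proof}

\begin{remark}
Under CD$_\alpha$($F$;0) the lemma applies to $q=\cL_\alpha(\log u)$, since
$q\le L\log u$. Hence $\cL_\alpha(\log u)\le\varphi$, which is
\cite[Theorem 4.2]{DKZ}.
\end{remark}

\begin{example}\label{ex:complete}
Consider the complete graph on $n=D+1\ge2$ vertices with $w\equiv1$,
$\mu\equiv1$. Let $a=Lv(x)>0$ and $p_y=e^{v(y)-v(x)}$, so that
$\prod_{y\sim x}p_y=e^{-a}$. The inequality of arithmetic and geometric means
gives
\[
\cC_0(v)(x)=\Big(1+\sum_{y\sim x}p_y\Big)\sum_{y\sim x}\Big(\frac1{p_y}-1\Big)
\ge D\big(e^{a/D}-De^{-a/D}+D-1\big)=:F(a).
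\]
This bound appears in \cite[Example 3.13]{DKZ}. For $n\ge3$ it cannot be used
there as it stands, because $F''(0)<0$ and so $F$ is not a CD-function. But $F$
is strictly increasing, and Theorem \ref{thm:main} yields
\[
-\Delta\log u\le\varphi(t)=D\log\frac{1+De^{-nt}}{1-e^{-nt}} .
\]
The heat kernel attains this bound at its pole. We thus recover the sharp
estimate for complete graphs, which Weber and Zacher \cite{WZ} obtained by
another method.
\end{example}

\section{Local estimates on infinite graphs}\label{sec:local}

In this section $w\equiv1$ and $\mu\equiv1$. We fix $x_0\in V$, $R\in\N$ and a
positive solution $u$ on the ball $\{x:d(x,x_0)\le R\}$, and we put
\[
v=\log u,\qquad s(x)=R-d(x,x_0),\qquad\Omega=\{x\in V:s(x)\ge1\}.
\]
The set $\Omega$ is finite, \eqref{eq:second} holds on it, and
$s(y)\ge s(x)-1$ for $y\sim x$.

\subsection{General Ricci-flat graphs}

\begin{theorem}\label{thm:ricci}
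Let $G$ be $D$-regular and Ricci-flat, let $\alpha\in(0,1)$, and let
$\varphi_\alpha$ be the relaxation function for $F_\alpha$. There is
$K=K(\alpha,D)$ such that
\[
\Psi_{g_\alpha}(v)-\partial_tv=\cL_\alpha(v)\le\varphi_\alpha(t)+\frac K{s(x)}
\quad\text{in }(0,\infty)\times\Omega .
\]
\end{theorem}

\begin{proof}
Let $K=\max\{D/\alpha,\,2D^{1+1/\alpha}/\kappa\}$. We check the hypothesis of
Lemma \ref{lem:comp} for $q=\cL_\alpha(v)-K/s$. Let $q(t,\cdot)$ attain its
maximum $a>0$ at $x$, and write $s=s(x)$.

Since $\ell_\alpha>-1/\alpha$, we have $K/s<\cL_\alpha(v)(x)<D/\alpha\le K$.
Hence $s\ge2$. Every $y\sim x$ thus lies in $\Omega$, and $q(t,y)\le q(t,x)$
gives
\[
\cL_\alpha(v)(y)-\cL_\alpha(v)(x)\le\frac K{s-1}-\frac Ks\le\frac{2K}{s^2}.
\]
Moreover, $\cL_\alpha(v)(x)>0$ means that
$\sum_{y\sim x}e^{\alpha(v(y)-v(x))}<D$, so $e^{v(y)-v(x)}<D^{1/\alpha}$ for
each $y\sim x$. As $Lv(x)\ge a+K/s$, we obtain from \eqref{eq:ricci} and
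\eqref{eq:convex}
\[
-\partial_tq(t,x)=\cC_\alpha(v)(x)
\ge F_\alpha\Big(a+\frac Ks\Big)-\frac{2KD^{1+1/\alpha}}{s^2}
\ge F_\alpha(a).\qedhere
\]
\end{proof}

\subsection{The lattice \texorpdfstring{$\Z$}{Z}}

Here $\alpha=0$ is allowed. As in \cite[Theorem 5.7]{DKZ}, let $\varphi$ be the
relaxation function for the strictly increasing function
\[
F(a)=2e^{-a/2}(e^a+e^{-a}-2)=2e^{a/2}(1-e^{-a})^2 .
\]

\begin{theorem}\label{thm:Z}
For $G=\Z$,
\[
\Psi_\Upsilon(v)-\partial_tv=Lv\le\varphi(t)+\log\Big(1+\frac1{s(x)}\Big)
\quad\text{in }(0,\infty)\times\Omega .
\]
\end{theorem}

\begin{proof}
Writing out $\cC_0(v)=\Delta(\Delta u/u)$ and using
$e^{Lv(x)}=\frac{u(x)^2}{u(x-1)u(x+1)}$, we find
\begin{equation}\label{eq:CZ}
\cC_0(v)(x)=\sum_{y=x\pm1}\frac{u(y)}{u(x)}\big(e^{Lv(x)}+e^{-Lv(y)}-2\big).
\end{equation}
We check the hypothesis of Lemma \ref{lem:comp} for $q=Lv-\log(1+1/s)$. Let
$q(t,\cdot)$ attain its maximum $a>0$ at $x$, and write $s=s(x)$. Then
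\[
e^{Lv(x)}=\Big(1+\frac1s\Big)e^a,\qquad
e^{-Lv(y)}\ge\Big(1-\frac1s\Big)e^{-a}\quad(y=x\pm1).
\]
The inequality is trivial for $s=1$, and otherwise it follows from
$q(t,y)\le a$. Since $e^{-a}<1$, each bracket in \eqref{eq:CZ} is at least
\[
e^a+e^{-a}-2+\frac{e^a-e^{-a}}s\ge\Big(1+\frac1s\Big)(e^a+e^{-a}-2)>0 .
\]
The two weights $u(y)/u(x)$ have product $e^{-Lv(x)}$, so their sum is at least
$2e^{-a/2}(1+1/s)^{-1/2}$. Therefore
$-\partial_tq(t,x)=\cC_0(v)(x)\ge F(a)$.
\end{proof}

\begin{remark}
For $R=2r$ and $d(x,x_0)\le r$ we have $s(x)\ge r$, so the two boundary terms
are at most $K/r$ and $1/r$. This gives \cite[Theorems 5.4 and 5.7]{DKZ}, the
latter with constant $C=1$. Any other constant weight $\mu\equiv\mu_0$ is
handled by passing to $u(\mu_0t,x)$. This replaces $F$, $\varphi$, $K$ by
$\mu_0^{-2}F(\mu_0\,\cdot)$, $\mu_0^{-1}\varphi(\cdot/\mu_0)$, $K/\mu_0$, and
likewise for $F_\alpha$, $\varphi_\alpha$. For solutions on all of $V$ we may
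let $R\to\infty$. On the grid $\tau\Z$, where $\mu_0=\tau^2$, the result is
$-\Delta\log u\le\tau^{-2}\varphi(t/\tau^2)$.
\end{remark}

\begin{remark}
The term $\log(1+1/s)$ cannot be lowered at any vertex. Take $x_0=0$ and, by
symmetry, $0\le x<R$. Let $p$ solve the heat equation on $\{-R,\dots,R\}$ with
zero exterior values and $p(0,\cdot)=\mathbf 1_{\{R\}}$. The exponential series
gives $p(\tau,R-n)=\frac{\tau^n}{n!}(1+O(\tau))$ for $0\le n\le2R$. Hence
$L\log p(\tau,x)\to\log(1+1/s(x))$ as $\tau\to0$.

For continuous $\beta\ge0$ and $\varepsilon>0$, the function
$u(t,\cdot)=\varepsilon+\int_0^tp(t-\xi,\cdot)\beta(\xi)\,d\xi$ is a positive
solution on the ball, with exterior values $\varepsilon+\beta$ at $R+1$ and
$\varepsilon$ elsewhere. Given $t>\tau$, let $\varepsilon\to0$ and let $\beta$
concentrate to a unit mass at $t-\tau$. Then $u(t,\cdot)\to p(\tau,\cdot)$ on
the ball. So at every time $t>0$ the supremum of $Lv(t,x)$ over all solutions
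is at least $\log(1+1/s(x))$, whereas $\varphi(t)\to0$ as $t\to\infty$.
\end{remark}

\section{Harnack inequalities}\label{sec:harnack}

The following result combines \cite[Theorems 6.1 and 6.2]{DKZ}. With $\alpha=0$
and $\rho=\varphi$ it turns Theorem \ref{thm:main} into Theorem
\ref{thm:harnack-finite}.

\begin{theorem}
Let $G$ be connected with $w\ge w_{\min}>0$ and $\mu\le\mu_{\max}$. Let
$\alpha\in[0,1)$ and $\gamma=(1-\alpha)w_{\min}/\mu_{\max}$. Suppose that
$v:(0,\infty)\times V\to\R$ is $C^1$ in time and that
$\partial_tv\ge\Psi_{g_\alpha}(v)-\rho(t)$ with $\rho$ continuous. Then for
$0<t_1<t_2$ and $x_1,x_2\in V$,
\[
v(t_1,x_1)-v(t_2,x_2)\le\int_{t_1}^{t_2}\rho(t)\,dt
+\frac{2\,d(x_1,x_2)^2}{\gamma(t_2-t_1)} .
\]
\end{theorem}

The chaining along a path is that of \cite{BHLLMY}. There, and in \cite{DKZ},
the best time to cross an edge is estimated by a separate averaging lemma. We
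build the average into the path by crossing the edge gradually. Another short
argument, based on a Riccati inequality, is given in \cite[Lemma 3.1]{DLZ}.

\begin{proof}
For $x_1=x_2$, integrate $\partial_tv\ge-\rho$. Next let $x_1\sim x_2$, and put
$T=t_2-t_1$, $\theta=(t-t_1)/T$ and
\[
m(t)=(1-\theta^2)\,v(t,x_1)+\theta^2\,v(t,x_2),\qquad
\delta(t)=\big(v(t,x_1)-v(t,x_2)\big)_+ .
\]
By \eqref{eq:elem} we have $\partial_tv(t,x_1)\ge-\rho$ and
$\partial_tv(t,x_2)\ge\frac\gamma2\delta^2-\rho$. On $[t_1,t_2]$ it follows
that
\[
\dot m+\rho\ge\frac\gamma2(\theta\delta)^2-\frac2T\,\theta\delta
\ge-\frac2{\gamma T^2},
\]
and integration gives the claim. If $d(x_1,x_2)=l\ge2$, apply this to the $l$
edges of a shortest path, on consecutive time intervals of length $T/l$, and
add.
\end{proof}

\end{document}
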